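\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\loc}{{\rm loc}}
\newcommand{\HN}{\mathcal H^{n-1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Weakly monotone functions: exact continuity criteria,\\ optimal moduli, and discontinuity sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to dimensional constants, the largest oscillation that a weakly monotone function can have under a given bound on the decreasing rearrangement of its gradient. This yields a characterization of the rearrangement-invariant Sobolev spaces whose weakly monotone functions are all continuous, and the optimal modulus of continuity in each of them. For Orlicz--Sobolev spaces, we prove that the sufficient condition of Carozza and Cianchi is necessary, and that their modulus is optimal. In non-borderline spaces where continuity fails, including $W^{1,p}$ with $n-1<p<n$, we also identify exactly which sets are discontinuity sets of weakly monotone functions.
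\end{abstract}

\section{Introduction}\label{intro}

Weak monotonicity is a form of the maximum and minimum principles that makes sense for discontinuous Sobolev functions. Let $\Omega$ be a nonempty open subset of $\rn$, $n\ge 2$. One says that $u\in W^{1,1}_\loc(\Omega)$ is weakly monotone if the implication
\begin{equation}\label{wm}
(u-M)_+-(m-u)_+\in W^{1,1}_0(\Omega')\quad\Longrightarrow\quad m\le u\le M\ \hbox{ a.e. in }\Omega'
\end{equation}
holds for all open sets $\Omega'\subset\subset\Omega$ and all real numbers $m\le M$.

The definition is due to Manfredi \cite{Ma}, and is motivated by the components of mappings of finite distortion. He proved that weakly monotone functions in $W^{1,p}_\loc(\Omega)$ are continuous if $p=n$, and are continuous off a set of $p$-capacity zero if $n-1<p<n$. An account is in \cite[Chapter 2]{HK}, and a recent extension to almost weakly monotone functions in $W^{1,n}$ is in \cite{KO}.

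Orlicz--Sobolev spaces $W^{1,A}_\loc(\Omega)$ were considered in \cite{IKO,IM,KKMOZ}. By \cite[Proposition 2.7]{KKMOZ}, their weakly monotone functions are continuous provided that
\begin{equation}\label{div}
\int^\infty\frac{A(t)}{t^{n+1}}\,dt=\infty
\end{equation}
and
\begin{equation}\label{incr}
A(t)/t^{n-1+\varepsilon}\quad\hbox{is increasing for some }\varepsilon>0 .
\end{equation}
The most general result of this type known to us is the main theorem of Carozza and Cianchi \cite[Theorem 3.7]{CC}. It replaces these two assumptions with
\begin{equation}\label{cc}
\int^\infty\frac{A_{n-1}(t)}{t^{n+1}}\,dt=\infty,
\end{equation}
where $A_{n-1}$ is defined in \eqref{An} below, and it supplies a modulus of continuity. In the opposite direction, the familiar function $x_1/|x|$ shows that \eqref{div} is necessary. For $n\ge3$ this leaves a gap between \eqref{div} and \eqref{cc}. The optimality of the modulus for a general $A$ is not addressed in \cite{CC}.

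In this paper we close the gap, and solve the problem in all rearrangement-invariant spaces. The basic result, Theorem \ref{thm:g}, involves no function space. It states that, if the decreasing rearrangement of $|\nabla u|$ is bounded by $g$, then the largest possible oscillation of $u$ on a ball of radius $r$ is comparable to
\[
\inf_{r\le t\le1}\ t^{-\frac1{n-1}}\int_0^{t^n}g(s)\,s^{-\frac{n-2}{n-1}}\,ds .
\]
Moreover, one function attains this size for all $r$ at once. A necessary and sufficient condition for continuity, and the optimal modulus, follow for every rearrangement-invariant space; see Theorem \ref{thm:X}. Already in the Lorentz spaces $L^{n,q}$ with $q<n$, this modulus is better than any that can be obtained through an Orlicz space.

Theorem \ref{thm:A} deals with Orlicz spaces. It shows that \eqref{cc} is necessary and that the modulus of \cite{CC} is optimal, and it describes all attainable lower bounds for the oscillation at a point. The gap mentioned above is real. By Proposition \ref{prop:gap}, for $n\ge3$ condition \eqref{div} does not imply continuity, even if $A(t)/t^{n-1}$ is non-decreasing and $A$ grows faster than every power $t^p$ with $p<n$.

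Finally, Theorem \ref{thm:D} extends the continuity criterion to a description of all discontinuity sets, in spaces that stay away from the borderline exponent $n-1$. For $W^{1,p}_\loc$, $n-1<p<n$, they are precisely the countable unions of compact sets $K$ such that $\dist(\cdot,K)^{-p}$ is locally integrable. This is a stronger restriction than vanishing capacity or Hausdorff measure, the terms in which exceptional sets are estimated in \cite{Ma,CC}; see Example \ref{ex:sets}.

Our upper estimates rest on known ideas. They combine Manfredi's passage to spheres with the Lorentz space embedding of Stein \cite{St}, as was done by Onninen \cite{On} in his work on differentiability. The main new ingredients are the two constructions that prove the converse statements. The first is assembled from radial profiles with prescribed gradient, a standard device for testing embeddings into $L^\infty$ (see e.g.\ \cite{CP,KKM}). The second is piecewise affine on a Whitney decomposition. An earlier example with a dense discontinuity set, in the related class of limits of planar homeomorphisms, is in \cite[Example 6.1]{Ca}.

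\section{Rearrangement-invariant and Orlicz--Sobolev spaces}\label{spaces}

Throughout,
\[
\theta=\frac1{n-1},\qquad t_k=2^{-k}\quad(k=0,1,2,\dots).
\]
Note that $n\theta=1+\theta$. The letters $c,C$ denote positive constants depending only on $n$. We write $B_r(x)$ and $S_r(x)$ for open balls and spheres, $B_r=B_r(0)$, and $d_K=\dist(\cdot,K)$.

The decreasing rearrangement of a function $f$ with respect to a measure $\nu$ is denoted by $f^*$. By Fubini's theorem,
\begin{equation}\label{layer}
\int_0^\infty\nu(\{|f|>\lambda\})^\theta\,d\lambda=\theta\int_0^\infty f^*(s)s^{\theta-1}\,ds .
\end{equation}
Let $\mathcal G$ be the class of non-increasing functions $g:(0,\infty)\to[0,\infty)$, normalized to be right-continuous, such that $\int_0^1g\,ds<\infty$. For $g\in\mathcal G$ set
\[
G(s)=\int_0^sg(\sigma)\sigma^{\theta-1}\,d\sigma,\qquad
Tg(s)=s^{-\theta}G(s)=\int_0^1g(s\sigma)\sigma^{\theta-1}\,d\sigma .
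\]
Either $G$ is finite and continuous, or $G\equiv\infty$. Moreover,
\begin{equation}\label{Tmon}
Tg\ge g,\qquad Tg\ \hbox{ is non-increasing},\qquad s^\theta Tg(s)\ \hbox{ is non-decreasing}.
\end{equation}

By a rearrangement-invariant space $X$ we mean a rearrangement-invariant Banach function space on $(0,1)$ in the sense of \cite{BS}. In particular, $X$ has the Fatou property and $L^\infty\subset X\subset L^1$. The Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Theorem 4.6]{BS} asserts that $\|f_1\|_X\le\|f_2\|_X$ if $\int_0^sf_1^*\le\int_0^sf_2^*$ for all $s\in(0,1)$. The norm of a function on $(0,\infty)$ is understood as that of its restriction to $(0,1)$. We denote by $X^\downarrow\subset\mathcal G$ the set of nonnegative non-increasing functions in $X$, extended by zero.

We write $f\in X_\loc(\Omega)$ if $\|(f\chi_F)^*\|_X<\infty$ for every compact $F\subset\Omega$, and set
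\[
W^1_\loc X(\Omega)=\{u\in W^{1,1}_\loc(\Omega):|\nabla u|\in X_\loc(\Omega)\}.
\]
In two of our statements we use the condition
\begin{equation}\label{boyd}
T\ \hbox{ is bounded on }X .
\end{equation}
By Boyd's theorem \cite[Chapter 3, Theorem 5.15]{BS}, it holds if and only if the upper Boyd index of $X$ is less than $\theta$. For $L^p$ this means $p>n-1$.

A Young function is here a convex function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ and $A\not\equiv0$. We exclude the value $\infty$, which would only add the space of locally Lipschitz functions. The conjugate of $A$ is $\widetilde A(t)=\sup_{y\ge0}(ty-A(y))$. When $X$ is the Orlicz space $L^A$, we write $W^{1,A}_\loc(\Omega)$ for $W^1_\loc X(\Omega)$. Membership means that on each compact set $A(\lambda|\nabla u|)$ is integrable for some $\lambda>0$. Following \cite{CC}, let $A_{n-1}=A$ if $n=2$, and
\begin{equation}\label{An}
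A_{n-1}=\widetilde H,\qquad H(t)=t^q\int_t^\infty\frac{\widetilde A(r)}{r^{1+q}}\,dr,\qquad q=\frac{n-1}{n-2},\qquad\hbox{if }n\ge3,
\end{equation}
with $H(0)=0$. We allow the integral to diverge. In that case $A_{n-1}\equiv0$, and \eqref{cc} fails.

The symbol $\osc$ stands for essential oscillation. Define
\[
J_u(x)=\lim_{r\to0^+}\osc_{B_r(x)}u,\qquad D_u=\{x\in\Omega:J_u(x)>0\}.
\]
The function $J_u$ is upper semicontinuous. The representative of $u$ given by the upper limit of its averages is continuous at every point outside $D_u$, and no representative is continuous at a point of $D_u$. We call $D_u$ the discontinuity set of $u$, and say that $u$ is continuous if $D_u=\emptyset$.

Given a positive function $\omega$, we write $u\in C^\omega_\loc(\Omega)$ if $\sup_{x\in F}\osc_{B_r(x)}u=O(\omega(r))$ as $r\to0^+$ for every compact $F\subset\Omega$. We call $\omega$ an \emph{optimal modulus} for a class of functions if the class is contained in $C^\omega_\loc(\Omega)$, and $\omega(r)=O(\sigma(r))$ as $r\to0^+$ whenever it is contained in $C^\sigma_\loc(\Omega)$.

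\section{Main results}\label{main}

For $g\in\mathcal G$ and $t,r\in(0,1]$, define
\begin{equation}\label{omegag}
\Phi_g(t)=t\,Tg(t^n)=t^{-\theta}G(t^n),\qquad\omega_g(r)=\inf_{r\le t\le1}\Phi_g(t).
\end{equation}
Our first result says that $\omega_g$ is the exact size of the oscillation allowed by $g$.

\begin{theorem}\label{thm:g}
Let $n\ge2$ and $g\in\mathcal G$.

{\rm(i)} If $u$ is weakly monotone in $B_2$ and
\begin{equation}\label{bound}
(|\nabla u|\chi_{B_2})^*\le g,
\end{equation}
then $\osc_{B_r}u\le C\omega_g(r)$ for all $r\in(0,1]$.

{\rm(ii)} If $\omega_g$ is finite, there exists a bounded weakly monotone function $u$ in $\rn$, locally Lipschitz in $\rn\setminus\{0\}$, which satisfies \eqref{bound} and
\begin{equation}\label{lower}
\osc_{B_r}u\ge c\,\omega_g(r)\qquad\hbox{for all }r\in(0,1].
\end{equation}
If $\omega_g\equiv\infty$, the same holds with any prescribed constant on the right-hand side of \eqref{lower}.
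\end{theorem}

Thus \eqref{bound} forces continuity at the origin if and only if
\begin{equation}\label{liminf}
\liminf_{t\to0^+}\ t^{-\frac1{n-1}}\int_0^{t^n}g(s)\,s^{-\frac{n-2}{n-1}}\,ds=0 .
\end{equation}
With a rearrangement-invariant space $X$ we associate the function
\[
\omega_X(r)=\sup\{\omega_g(r):g\in X^\downarrow,\ \|g\|_X\le1\}.
\]

\begin{theorem}\label{thm:X}
Let $n\ge2$ and let $X$ be any rearrangement-invariant space. The following are equivalent:

{\rm(i)} every weakly monotone function in $W^1_\loc X(\Omega)$ is continuous;

{\rm(ii)} every $g\in X^\downarrow$ satisfies \eqref{liminf};

{\rm(iii)} $\lim_{r\to0^+}\omega_X(r)=0$.

\noindent In this case $\omega_X$ is an optimal modulus for the weakly monotone functions in $W^1_\loc X(\Omega)$.
\end{theorem}

In the plane, and in non-borderline spaces in any dimension, a single function decides the matter.

\begin{corollary}\label{cor:X}
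Assume that $n=2$ or that \eqref{boyd} holds. Then all weakly monotone functions in $W^1_\loc X(\Omega)$ are continuous if and only if $s^{-1/n}\notin X$. Moreover,
\[
\omega_X(r)\approx\frac1{\|\min\{r^{-1},s^{-1/n}\}\|_X},
\]
with constants independent of $r\in(0,1]$.
\end{corollary}

We turn to Orlicz spaces. Under \eqref{cc}, the modulus of continuity obtained in \cite{CC} is
\begin{equation}\label{omega}
\omega(r)=rB^{-1}(r^{-n}),\qquad\hbox{where}\quad B(t)=t^n\int_0^t\frac{A_{n-1}(s)}{s^{n+1}}\,ds .
\end{equation}
As in \cite{CC}, it is understood here that $A$ has been modified near $0$, if necessary, so that $B$ is finite. This does not affect $W^{1,A}_\loc(\Omega)$.

\begin{theorem}\label{thm:A}
Let $n\ge2$ and let $A$ be any Young function.

{\rm(i)} All weakly monotone functions in $W^{1,A}_\loc(\Omega)$ are continuous if and only if \eqref{cc} holds.

{\rm(ii)} If \eqref{cc} holds, the function $\omega$ in \eqref{omega} is an optimal modulus for them.

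{\rm(iii)} Let $x_0\in\Omega$ and let $\mu:(0,\infty)\to[0,\infty)$ be bounded and non-decreasing. There exists a weakly monotone $u\in W^{1,A}_\loc(\Omega)$ such that $\osc_{B_r(x_0)}u\ge\mu(r)$ for all small $r$ if and only if
\begin{equation}\label{profile}
\int_0^1A_{n-1}\Big(\frac{\lambda\mu(t)}t\Big)\,t^{n-1}\,dt<\infty\qquad\hbox{for some }\lambda>0 .
\end{equation}
The function $u$ can then be taken bounded, and locally Lipschitz outside $x_0$.
\end{theorem}

The ``if'' part of (i) and the inclusion in $C^\omega_\loc(\Omega)$ constitute \cite[Theorem 3.7]{CC}, and the necessity of \eqref{profile} is implicit in its proof. What Theorem \ref{thm:A} adds is the converse of each of these facts.

The condition in Corollary \ref{cor:X} says that $1/d_K\notin X_\loc(\rn)$ when $K$ is a point. Our last theorem shows that the same test applies to arbitrary sets.

\begin{theorem}\label{thm:D}
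Let $n\ge2$, let $X$ satisfy \eqref{boyd}, and let $E\subset\Omega$. There exists a weakly monotone function $u\in W^1_\loc X(\Omega)$ with $D_u=E$ if and only if $E$ is the union of an at most countable (possibly empty) family of nonempty compact sets $K_j$ such that
\begin{equation}\label{dK}
1/d_{K_j}\in X_\loc(\rn)\qquad\hbox{for every }j .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:D} does not cover spaces that violate \eqref{boyd}, whereas Theorems \ref{thm:X} and \ref{thm:A} do. Some authors require \eqref{wm} only for balls $\Omega'$. Our estimates use only balls, and our examples satisfy \eqref{wm} in full, so all results hold under either definition.
\end{remark}

\section{Proofs of the main results}\label{proofs}

Three lemmas precede the proof of Theorem \ref{thm:g}. The first is the oscillation estimate. Its case $N=1$ is essentially known, see \cite{On}; the version for several balls is needed for Theorem \ref{thm:D}.

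\begin{lemma}\label{lem:upper}
Let $u$ be weakly monotone in $\Omega$. For every $x\in\Omega$ and a.e.\ $\tau>0$ with $B_\tau(x)\subset\subset\Omega$,
\begin{equation}\label{sphere}
\osc_{B_\tau(x)}u\le C\int_0^\infty\HN\big(\{|\nabla u|>\lambda\}\cap S_\tau(x)\big)^\theta\,d\lambda .
\end{equation}
If $B_{2t}(x_1),\dots,B_{2t}(x_N)$ are disjoint balls in an open set $\Omega'\subset\Omega$, and $(|\nabla u|\chi_{\Omega'})^*\le g\in\mathcal G$, then
\begin{equation}\label{Nballs}
\min_{1\le i\le N}\osc_{B_t(x_i)}u\le C\,t\,Tg(Nt^n).
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $\tau$, the restriction $v$ of $u$ to $S=S_\tau(x)$ is the trace of $u$, belongs to $W^{1,1}(S)$, and has tangential gradient bounded by $|\nabla u|$. If $v_S$ denotes its mean, the standard potential estimate on the sphere reads
\[
|v(y)-v_S|\le C\int_S|\nabla u(z)|\,|y-z|^{2-n}\,d\HN(z)\qquad\hbox{for a.e. }y\in S.
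\]
Also, $\int_F|y-z|^{2-n}d\HN(z)\le C\HN(F)^\theta$ for every measurable $F\subset S$. Integrating over the superlevel sets of $|\nabla u|$, we bound $\osc_Sv$ by the right-hand side of \eqref{sphere}. If this is finite, let $m$ and $M$ be the essential infimum and supremum of $v$. Then $(u-M)_+-(m-u)_+$ has zero trace on $S$, and \eqref{sphere} follows from \eqref{wm}.

Now average \eqref{sphere} over $\tau\in(t,2t)$ and $x\in\{x_1,\dots,x_N\}$. Since $\theta\le1$, Jensen's inequality and \eqref{layer} give
\begin{align*}
\min_i\osc_{B_t(x_i)}u&\le C\int_0^\infty\Big(\frac1{Nt}\Big|\{|\nabla u|>\lambda\}\cap\bigcup_iB_{2t}(x_i)\Big|\Big)^\theta d\lambda\\
&\le C(Nt)^{-\theta}G(N|B_{2t}|).
\end{align*}
By \eqref{Tmon}, the last term is at most $C(Nt)^{-\theta}G(Nt^n)=Ct\,Tg(Nt^n)$.
\end{proof}

Weak monotonicity of our examples will be checked by means of paths. We say that a function $u$ on an open set $V\subset\rn$ has \emph{property} (P) if from each $x\in V$ there start two paths in $V$ tending to infinity, one on which $u\ge u(x)$ and one on which $u\le u(x)$.

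\begin{lemma}\label{lem:paths}
Let $Z\subset\rn$ be compact with $\mathcal H^1(Z)=0$. Let $u\in L^\infty_\loc(\rn)$ be locally Lipschitz and have property {\rm(P)} in $\rn\setminus Z$, and assume that $|\nabla u|\in L^1_\loc(\rn)$. Then $u\in W^{1,1}_\loc(\rn)$ and $u$ is weakly monotone in $\rn$.
\end{lemma}

\begin{proof}
Almost every line parallel to a coordinate axis misses $Z$, so $u\in W^{1,1}_\loc(\rn)$. Let $\Omega'$, $m$, $M$ satisfy the hypothesis of \eqref{wm}. Taking positive parts, we see that $(u-M)_+\in W^{1,1}_0(\Omega')$. Hence $\psi=(u-M)_+\chi_{\Omega'}\in W^{1,1}(\rn)$.

On the open set $O=\{x\notin Z:u(x)>M\}$ the function $1/(u-M)$ is locally Lipschitz. Therefore $\chi_{\Omega'}=\psi/(u-M)$ belongs to $W^{1,1}_\loc(O)$, and so it is a.e.\ constant on each component of $O$. These components are unbounded by (P), while $\Omega'$ is bounded. Thus $|\Omega'\cap O|=0$, that is, $u\le M$ a.e.\ in $\Omega'$. The same argument applies to $-u$.
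\end{proof}

The next lemma places a prescribed gradient profile at each dyadic scale along a half-line.

\begin{lemma}\label{lem:ridge}
Let $\mu_0\ge\mu_1\ge\dots\ge0$. For $k\ge0$, let $h_k:(0,\infty)\to[0,\infty)$ be bounded, non-increasing, and zero on $[t_k^n,\infty)$. Assume that
\[
\int_0^\infty h_k(s)s^{\theta-1}\,ds\ge t_k^\theta\mu_k\quad\hbox{for all }k,\qquad\sum_k\int_0^\infty h_k\,ds<\infty .
\]
Then there is a bounded weakly monotone function $u$ in $\rn$, locally Lipschitz in $\rn\setminus\{0\}$, such that $\osc_{B_r}u\ge c\mu_k$ whenever $r>t_k$, and
\begin{equation}\label{distr}
|\{x\in B_2:|\nabla u(x)|>\lambda\}|\le\sum_k|\{h_k>\lambda\}|\qquad\hbox{for }\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be the measure of the unit ball in $\mathbb R^{n-1}$, and let $\kappa=1+2\beta$. Set
\[
v_k(\rho)=\gamma_k\int_\rho^\infty h_k(\kappa t_k\tau^{n-1})\,d\tau\qquad\hbox{for }\rho\ge0 .
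\]
A change of variable gives $v_k(0)=\gamma_k\theta(\kappa t_k)^{-\theta}\int_0^\infty h_ks^{\theta-1}ds$. So we can choose $\gamma_k\in[0,1]$ such that $v_k(0)=\theta\kappa^{-\theta}\mu_k$. The function $v_k$ is Lipschitz, non-increasing, and zero for $\rho\ge t_k$. As $h_k$ is non-increasing,
\begin{equation}\label{vk}
\max\{|v_k'(\rho)|,\ v_k(\rho)/t_k\}\le h_k(\kappa t_k\rho^{n-1})\qquad\hbox{for a.e. }\rho>0.
\end{equation}

For $k\ge1$, let $\eta_k:\mathbb R\to[0,1]$ vanish outside $(t_k/2,2t_k)$, equal $1$ at $t_k$, and be affine on $[t_k/2,t_k]$ and on $[t_k,2t_k]$. Let $\eta_0$ equal $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and be affine in between. Then $|\eta_k'|\le2/t_k$. Writing $x=(x',x_n)$, define
\[
u(x)=\frac16\sum_{k\ge0}\eta_k(x_n)\,v_k(|x'|).
\]
The sum is locally finite outside the origin, and at most two terms are nonzero at any point. Hence $u$ is bounded, nonnegative, and locally Lipschitz in $\rn\setminus\{0\}$. By \eqref{vk},
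\[
|\nabla u|\le\sup_kf_k\quad\hbox{a.e. in }B_2,\qquad f_k(x)=h_k(\kappa t_k|x'|^{n-1})\chi_{(t_k/2,2t_k)}(x_n).
\]
Since $|\{f_k>\lambda\}|=\frac{3\beta}{2\kappa}|\{h_k>\lambda\}|$, inequality \eqref{distr} holds. In particular, $|\nabla u|\in L^1_\loc(\rn)$. The bound on the oscillation follows from $u(0,t_k)=\frac16\theta\kappa^{-\theta}\mu_k$ and from $u=0$ in $\{x_n\le0\}$.

It remains to verify (P) in $\rn\setminus\{0\}$ and apply Lemma \ref{lem:paths}. The function $u$ is non-increasing in $|x'|$. On the positive $x_n$-axis it interpolates the values $u(0,t_k)$ linearly and is constant beyond $1$, so it is non-decreasing there. A path with $u\le u(x)$ is obtained by moving horizontally away from the axis. If $x_n>0$, a path with $u\ge u(x)$ is obtained by moving horizontally to the axis and then upwards. If $x_n\le0$, then $u(x)=\min u$ and any ray avoiding the origin will do.
\end{proof}

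\begin{proof}[Proof of Theorem \ref{thm:g}]
By \eqref{Nballs} with $N=1$, we have $\osc_{B_r}u\le\osc_{B_t}u\le C\Phi_g(t)$ for $r\le t\le1$. This is (i).

To prove (ii) we cut $g$ into disjoint pieces, one for each scale. We may assume that $g\not\equiv0$. Suppose first that $G$ is finite, and set $\mu_k=\omega_g(t_k)$. These numbers are positive and non-increasing, and $G(t_k^n)\ge t_k^\theta\mu_k$. Let $s_k$ be the least number with $G(s_k)=t_k^\theta\mu_k$. Then
\begin{equation}\label{pieces}
0<s_{k+1}<s_k\le t_k^n,\qquad\int_{s_{k+1}}^{s_k}g(s)s^{\theta-1}\,ds\ge(1-2^{-\theta})\,t_k^\theta\mu_k .
\end{equation}
If $G\equiv\infty$, let all $\mu_k$ equal an arbitrary positive constant. Then \eqref{pieces} is achieved by taking $s_0=1$ and each $s_{k+1}$ small enough.

Define $h_k(s)=g(s+s_{k+1})$ for $0<s<s_k-s_{k+1}$, and $h_k(s)=0$ otherwise. Since $s^{\theta-1}$ is non-increasing, $\int_0^\infty h_ks^{\theta-1}ds$ is at least the integral in \eqref{pieces}. Since the intervals $(s_{k+1},s_k)$ are disjoint subsets of $(0,1)$,
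\[
\sum_k|\{h_k>\lambda\}|\le|\{g>\lambda\}|,\qquad\sum_k\int_0^\infty h_k\,ds\le\int_0^1g\,ds .
\]
Lemma \ref{lem:ridge}, applied with the numbers $(1-2^{-\theta})\mu_k$, yields a function $u$ satisfying \eqref{bound} and $\osc_{B_r}u\ge c\mu_k$ for $t_k<r\le2t_k$. This settles the case $G\equiv\infty$. If $G$ is finite, then $\mu_k\ge\omega_g(r/2)\ge\omega_g(r)/2$ for such $r\le1$, because $\Phi_g(t)/t$ is non-increasing. Hence \eqref{lower} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
We may assume that $0\in\Omega$. If $g\in X^\downarrow$, the function from Theorem \ref{thm:g}(ii) belongs to $W^1_\loc X(\Omega)$.

(i)$\Rightarrow$(ii). If $g\in X^\downarrow$ violates \eqref{liminf}, then $\inf_{(0,1]}\Phi_g>0$. The function just mentioned is then discontinuous at $0$.

(ii)$\Rightarrow$(iii). We first show that
\begin{equation}\label{noconc}
\lim_{s\to0^+}\ \sup\Big\{\int_0^sg(\sigma)\sigma^{\theta-1}d\sigma:g\in X^\downarrow,\ \|g\|_X\le1\Big\}=0 .
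\end{equation}
Otherwise there are $\delta>0$ and $g_k\in X^\downarrow$ with $\|g_k\|_X\le1$ and $\int_0^{t_k^n}g_k\sigma^{\theta-1}d\sigma\ge\delta$ for every $k$. The function $g=\sum_kt_k^\theta g_k$ lies in $X^\downarrow$, and $\Phi_g(t_k)\ge\delta$ for every $k$. As $\Phi_g(t)/t$ is non-increasing, $\Phi_g\ge\delta/2$ in $(0,1]$, contrary to (ii).

Suppose that (iii) fails. Since $\omega_X$ is non-decreasing, there are $\delta>0$ and $g_j\in X^\downarrow$ with $\|g_j\|_X\le1$ and $\Phi_{g_j}\ge\delta$ on $[1/j,1]$. We have $g_j(s)\le1/\|\chi_{(0,s)}\|_X$. By Helly's theorem and the Fatou property, a subsequence converges a.e.\ to some $g\in X^\downarrow$. By \eqref{noconc} and dominated convergence, $\Phi_{g_j}(t)\to\Phi_g(t)$ for every $t$ along this subsequence. Thus $\Phi_g\ge\delta$, again contrary to (ii).

(iii)$\Rightarrow$(i). Let $u\in W^1_\loc X(\Omega)$ be weakly monotone and let $F\subset\Omega$ be compact. Choose $R\le1$ such that $\Omega'=\{d_F<2R\}\subset\subset\Omega$, and set $g=(|\nabla u|\chi_{\Omega'})^*$. For $R\le t\le1$ we have $\Phi_g(R)\le R^{-\theta}\Phi_g(t)$. Hence, by \eqref{Nballs},
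\[
\osc_{B_r(x)}u\le C\inf_{r\le t\le R}\Phi_g(t)\le CR^{-\theta}\omega_g(r)\le CR^{-\theta}\|g\|_X\,\omega_X(r)
\]
for $x\in F$ and $r\le R$. So $u\in C^{\omega_X}_\loc(\Omega)$, and $u$ is continuous.

Finally, assume (i)--(iii), and let $\sigma$ be a positive function such that $\omega_X\ne O(\sigma)$. There are $r_j\to0$ and $g_j\in X^\downarrow$ with $\|g_j\|_X\le1$ and $\omega_{g_j}(r_j)\ge4^j\sigma(r_j)$. Then $g=\sum_j2^{-j}g_j\in X^\downarrow$ satisfies $\omega_g(r_j)\ge2^j\sigma(r_j)$, and $\omega_g$ is finite by (ii). The function from Theorem \ref{thm:g}(ii) is not in $C^\sigma_\loc(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:X}]
Set $f_r(s)=\min\{r^{-1},s^{-1/n}\}$. Since $Tf_r\ge f_r$, we have $\omega_{f_r}(r)\ge1$. Hence $\omega_X(r)\ge1/\|f_r\|_X$.

Conversely, let $g\in X^\downarrow$. By \eqref{omegag} and \eqref{Tmon}, $\omega_g(r)f_r\le Tg$ in $(0,1)$. Under \eqref{boyd} this gives $\omega_g(r)\|f_r\|_X\le\|T\|\,\|g\|_X$. If $n=2$, then $Tg(s)=\frac1s\int_0^sg$, and $\int_0^sf_r\le2sf_r(s)$ because $s^{1/2}f_r(s)$ is non-decreasing. Therefore $\omega_g(r)\int_0^sf_r\le2\int_0^sg$, and the Hardy--Littlewood--P\'olya principle gives $\omega_g(r)\|f_r\|_X\le2\|g\|_X$.

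By the Fatou property, $\|f_r\|_X\to\infty$ as $r\to0^+$ if and only if $s^{-1/n}\notin X$. The conclusion follows from Theorem \ref{thm:X}.
\end{proof}

The link between Lemma \ref{lem:ridge} and $A_{n-1}$ is a duality formula. For $y\ge0$, let
\begin{equation}\label{Lambda}
\Lambda(y)=\inf\Big\{\int_0^1A(h)\,ds:\ \int_0^1h(s)s^{\theta-1}\,ds\ge y\Big\},
\end{equation}
where $h$ ranges over the bounded, nonnegative, non-increasing functions on $(0,1)$.

\begin{lemma}\label{lem:dual}
For every Young function $A$, one has $\Lambda\le A$ and
\[
A_{n-1}(y/2)\le\Lambda(y)\le A_{n-1}(y)\qquad\hbox{for }y\ge0 .
\]
The infimum in \eqref{Lambda} is unchanged if unbounded $h$ are admitted.
\end{lemma}

\begin{proof}
The choice $h\equiv y$ gives $\Lambda\le A$. The function $\Lambda$ is convex and non-decreasing, and hence continuous on $[0,\infty)$. The last assertion follows from this by truncating $h$. If $n=2$, then $\Lambda=A$ by Jensen's inequality.

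Let $n\ge3$ and $t>0$. Then
\[
\widetilde\Lambda(t)=\sup_h\int_0^1\big(ts^{\theta-1}h(s)-A(h(s))\big)\,ds=\int_0^1\widetilde A(ts^{\theta-1})\,ds .
\]
In the second equality, ``$\le$'' is clear. For ``$\ge$'', let $h(s)$ be the least maximizer of $z\mapsto ts^{\theta-1}z-A(z)$ on $[0,N]$, which is non-increasing in $s$, and let $N\to\infty$ by monotone convergence. Since $\theta-1=-1/q$, the substitution $r=ts^{-1/q}$ shows that $\widetilde\Lambda=qH$, with $q$ and $H$ as in \eqref{An}. This holds whether or not $H$ is finite. Taking conjugates gives $\Lambda(y)=qA_{n-1}(y/q)$. The claim follows, as $1<q\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We begin with (iii), and assume that $x_0=0$. Let $u$ be as in the statement. Choose $R,\lambda_0>0$ such that $\int_{B_R}A(\lambda_0|\nabla u|)\,dx<\infty$ and $\osc_{B_\tau}u\ge\mu(\tau)$ for $\tau<R$. Let $h_\tau$ be the decreasing rearrangement of $\lambda_0|\nabla u|$ with respect to the normalized surface measure on $S_\tau(0)$. By \eqref{sphere} and \eqref{layer}, $\lambda_0\mu(\tau)\le C\tau\int_0^1h_\tau s^{\theta-1}ds$ for a.e.\ $\tau<R$. Lemma \ref{lem:dual} then gives
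\[
A_{n-1}\Big(\frac{\lambda_0\mu(\tau)}{2C\tau}\Big)\le\int_0^1A(h_\tau)\,ds=\frac1{\HN(S_\tau(0))}\int_{S_\tau(0)}A(\lambda_0|\nabla u|)\,d\HN .
\]
Multiply by $\tau^{n-1}$ and integrate. Since $A_{n-1}$ is finite-valued, \eqref{profile} follows.

Conversely, assume \eqref{profile}. Set $\mu_k=\frac\lambda4\mu(2t_k)$ and $y_k=\mu_k/t_k$. By Lemma \ref{lem:dual}, there are bounded functions $\bar h_k$, admissible for $\Lambda(y_k)$, with $\int_0^1A(\bar h_k)\,ds\le A_{n-1}(y_k)+1$. Let $h_k(s)=\bar h_k(s/t_k^n)$ for $s<t_k^n$, and $h_k(s)=0$ otherwise. Then
\[
\int_0^\infty h_ks^{\theta-1}\,ds\ge t_k^{n\theta}y_k=t_k^\theta\mu_k .
\]
Since $y_k\le\lambda\mu(t)/t$ for $t\in[2t_k,4t_k]$,
\[
\sum_k\int_0^\infty A(h_k)\,ds\le\sum_kt_k^n\big(A_{n-1}(y_k)+1\big)\le2+\int_0^4A_{n-1}\Big(\frac{\lambda\mu(t)}t\Big)t^{n-1}dt<\infty .
\]
As $A$ grows at least linearly and $\sum_kt_k^n<\infty$, also $\sum_k\int h_k\,ds<\infty$. Let $u$ be given by Lemma \ref{lem:ridge}. By \eqref{distr}, $\int_{B_2}A(|\nabla u|)\,dx<\infty$, so $u\in W^{1,A}_\loc(\rn)$. For $t_k<r\le2t_k$ we have $\osc_{B_r}u\ge c\mu_k\ge\frac{c\lambda}4\mu(r)$. A multiple of $u$ has the required properties.

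If $\mu$ is a positive constant, a change of variable shows that \eqref{profile} is equivalent to the failure of \eqref{cc}. Thus (i) follows from (iii).

For (ii), the inclusion in $C^\omega_\loc(\Omega)$ is \cite[Theorem 3.7]{CC}. By \eqref{omega} and a change of variable,
\begin{equation}\label{identity}
\int_r^\infty A_{n-1}\Big(\frac{\omega(r)}t\Big)t^{n-1}\,dt=r^nB\Big(\frac{\omega(r)}r\Big)=1 .
\end{equation}
In particular, $\omega$ is non-decreasing. If $\omega\ne O(\sigma)$, take $r_j\downarrow0$ with $\omega(r_j)\ge4^j\sigma(r_j)$, and set
\[
\mu=\sum_{j\ge1}2^{-j}\omega(r_j)\chi_{[r_j,\infty)} .
\]
This function is bounded and non-decreasing. By convexity and \eqref{identity}, it satisfies \eqref{profile} with $\lambda=1$. Since $\mu(r_j)\ge2^j\sigma(r_j)$, the function provided by (iii) is not in $C^\sigma_\loc(\Omega)$.
\end{proof}

We now prepare the proof of Theorem \ref{thm:D}. A point is called \emph{generic} if it lies on no hyperplane defined by an equation with rational coefficients. A set is generic if all its points are. Dyadic cubes are understood to be closed. The following lemma inserts discontinuities into an affine function, in a way that can be iterated.

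\begin{lemma}\label{lem:cube}
Let $Q$ be a dyadic cube, $K\subset Q$ a nonempty generic compact set, and $\ell$ a non-constant affine function. There is a locally Lipschitz function $U:Q\setminus K\to\ell(Q)$ such that:

{\rm(a)} $U=\ell$ on $\partial Q$, and $|\nabla U|\le C(\osc_Q\ell)/d_K$ a.e.\ in $Q$;

{\rm(b)} $U$ is affine and non-constant near each generic point of $Q\setminus K$;

{\rm(c)} $\inf_KJ_U>0$;

{\rm(d)} each $x\in Q\setminus K$ is joined to $\partial Q$, within $Q\setminus K$, by a path on which $U\ge U(x)$ and by a path on which $U\le U(x)$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ vanishes at the centre of $Q$. Let $z_+$ and $z_-$ be the centres of two opposite facets of $Q$ such that $\ell(z_+)=-\ell(z_-)>0$.

\smallskip\noindent\emph{Step 1: a triangulation.}
Call a dyadic cube $R\subset Q$ \emph{split} if $\dist(R,K)<\diam R$. The cube $Q$ is split, and so is the parent of any other split cube. Let $\mathcal W$ be the family of non-split children of split cubes. This is a Whitney decomposition of $Q\setminus K$, with
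\begin{equation}\label{whitney}
\diam P\le d_K\le4\diam P\qquad\hbox{on each }P\in\mathcal W .
\end{equation}
It is locally finite in $Q\setminus K$, and the sides of touching cubes have ratio at most $4$. If $R$ is split, the cubes of $\mathcal W$ contained in $R$ tile $R\setminus K$. Since $K$ is generic, it misses $\partial R$, so only finitely many cubes of $\mathcal W$ meet $\partial R$.

Given $x\in Q\setminus K$, consider the first generation of dyadic subcubes of $Q$ in which no cube containing $x$ is split. This is the generation of the smallest cubes of $\mathcal W$ containing $x$. Let $F_x$ be the closed face of such a cube, of dimension between $0$ and $n$, that has $x$ in its relative interior. We call the sets $F_x$ \emph{cells}.

Any point $y$ in the relative interior of $F_x$ lies in the same dyadic cubes as $x$ up to that generation, so $F_y=F_x$. If $x$ lies on a face $F$ of a cube of $\mathcal W$, then $F_x\subset F$, since $F_x$ comes from an equal or finer grid. Thus the relative interiors of the cells partition $Q\setminus K$, and the relative boundary of a cell is a finite union of cells. The $n$-cells are the cubes of $\mathcal W$, and the $0$-cells are their corners.

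We triangulate $Q\setminus K$ by barycentric subdivision: the simplices are spanned by the centres of the cells in a chain $F_0\subsetneq\dots\subsetneq F_m$. Every $n$-simplex has among its vertices a $0$-cell and the centre of the cube $P\in\mathcal W$ containing it. All its vertices lie on the dyadic lattice whose mesh is one eighth of the side of $P$. So, after rescaling $P$ to the unit cube, the simplex belongs to a finite list depending only on $n$.

\smallskip\noindent\emph{Step 2: a connected graph that does not separate.}
Let $\Gamma_0$ be the union of the edges of the cubes of $\mathcal W$, intersected with $\inte Q$. It contains the part in $\inte Q$ of each edge of each child of a split cube. If $n\ge3$, set $\Gamma=\Gamma_0$.

If $n=2$, then $\Gamma_0$ is the disjoint union of the \emph{crosses} of the split squares, the cross of $R$ being the part in $\inte R$ of its two midlines. Each of the four arms of a cross consists of finitely many $1$-cells. We call the one that reaches $\partial R$ \emph{terminal}. For each split $R$ select one arm, ending at $z_-$ if $R=Q$, and ending on the cross of the parent of $R$ otherwise. Delete from $\Gamma_0$ the relative interiors of the terminal cells of the other three arms. Let $\Gamma$ be what remains.

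In all dimensions, $\Gamma$ is a union of relative interiors of cells. It contains every $0$-cell in $\inte Q$, and the segment from the centre of $Q$ to $z_-$, except for $z_-$ itself. We claim the following.

\smallskip
(A) Each $0$-cell in $\inte Q$ is joined to the centre of $Q$ by finitely many closed $1$-cells contained in $\Gamma$.

(B) Any two cubes of $\mathcal W$ are linked by a finite chain in $\mathcal W$ whose consecutive members share a point of $\inte Q\setminus\Gamma$.

\smallskip
To prove (A) for $n\ge3$, let $R$ be split. A corner of a child of $R$ that lies in $\inte Q$ can be moved to the centre of $R$ by changing one coordinate at a time. This path runs along edges of children of $R$ and stays in $\inte Q$. If $R\ne Q$, the centre of the parent of $R$ is one of these corners. So (A) follows by induction on the generation. If $n=2$, a $0$-cell in $\inte Q$ lies on a cross. Follow its arm to the centre, then the selected arm to the cross of the parent, and repeat until the centre of $Q$ is reached.

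To prove (B), let $R$ be split, and let $\mathcal W_R$ be the finite family of cubes of $\mathcal W$ that lie in $R$ and touch $\partial R$. Let $\Sigma$ be the boundary of a concentric cube very slightly smaller than $R$. Then $\Sigma$ is covered by the cubes of $\mathcal W_R$ and meets the interior of each of them, and $\Sigma\cap\Gamma$ is finite.

If $n=2$, the set $\Sigma\cap\Gamma$ has only one point. Indeed, a $1$-cell meeting $\Sigma$ has its relative interior in $\inte R$ and an endpoint on $\partial R$. It is therefore a terminal cell of the cross of a split square $R'\subset R$. If $R'\ne R$, the selected arm of $R'$ ends in $\inte R$, so this cell has been deleted. Only the selected arm of $R$ is left.

Hence $\Sigma\setminus\Gamma$ is connected for every $n\ge2$, and the cubes of $\mathcal W_R$ are linked to each other as in (B). Let $R'$ be a child of $R$. The cube of $\mathcal W$ in $R'$ that contains the common corner of $R$ and $R'$ belongs to $\mathcal W_R$, and it either equals $R'$ or belongs to $\mathcal W_{R'}$. Claim (B) follows by induction on the generation.

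\smallskip\noindent\emph{Step 3: the function $U$.}
Choose $\delta\in(0,\ell(z_+))$ different from the values of $\ell$ at the finitely many $0$-cells in $\partial Q$. At a vertex $v$ of the triangulation set
\[
U(v)=\begin{cases}\ell(v)&\hbox{if }v\in\partial Q,\\ -\delta&\hbox{if }v\in\Gamma,\\ \delta&\hbox{if }v\in\inte Q\setminus\Gamma,\end{cases}
\]
and extend $U$ affinely to each simplex. All values lie in $\ell(Q)$, and (a) follows from Step 1 and \eqref{whitney}.

On each $n$-simplex, $U=\delta$ at the centre of the cube and $U\ne\delta$ at the $0$-cell. Vertices have rational coordinates, so a generic point of $Q\setminus K$ is interior to an $n$-simplex. This proves (b).

Every $P\in\mathcal W$ has a corner $a_P\in\inte Q$, namely the centre of its parent. We have $U(a_P)=-\delta$, whereas $U=\delta$ at the centre $c_P$ of $P$. Since $K$ has empty interior, each neighbourhood of a point of $K$ contains a cube of $\mathcal W$. Hence $J_U\ge2\delta$ on $K$, which is (c).

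It remains to prove (d). If $P,P'\in\mathcal W$ share a point $y\in\inte Q\setminus\Gamma$, then $U=\delta$ on the segments joining $c_P$ and $c_{P'}$ to the centre of $F_y$. By (B), we can go in this way from any $c_P$ to the centre of a cube having $z_+$ as a corner, and then straight to $z_+$. On this \emph{upper path}, $U\ge\delta$. By (A), we can go from any $0$-cell in $\inte Q$ to the centre of $Q$, and then straight to $z_-$. On this \emph{lower path}, $U\le-\delta$.

Any point can be moved straight to a vertex of its simplex where $U$ is largest, or smallest. So it suffices to prove (d) for a vertex $v\in\inte Q$. Let $v\in P\in\mathcal W$. The segment $[v,c_P]$ followed by an upper path has $U\ge U(v)$. If $U(v)=\delta$, the segments $[v,c_P]$ and $[c_P,a_P]$ followed by a lower path have $U\le U(v)$. If $U(v)=-\delta$, then $v$ is a $0$-cell, or the midpoint of a $1$-cell with an endpoint in $\inte Q$. In the latter case move to that endpoint. Then follow a lower path.
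\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
\emph{Necessity.} Since $J_u$ is upper semicontinuous, $D_u$ is a countable union of compact sets $K\subset\Omega$, on each of which $J_u\ge\lambda$ for some $\lambda>0$. Fix such a $K\ne\emptyset$. Choose $R$ with $\Omega'=\{d_K<2R\}\subset\subset\Omega$, and set $g=(|\nabla u|\chi_{\Omega'})^*$.

Let $s\in(0,1)$ and $t\le R$ satisfy $1/t<(1/d_K)^*(s)$, that is, $s<|\{d_K<t\}|$. Take a maximal set of points $x_1,\dots,x_N\in K$ with mutual distances at least $4t$. The balls $B_{2t}(x_i)$ are disjoint, and the balls $B_{5t}(x_i)$ cover $\{d_K<t\}$. Hence $s\le CNt^n$. By \eqref{Nballs} and \eqref{Tmon},
\[
\lambda\le Ct\,Tg(Nt^n)\le Ct\,Tg(s).
\]
It follows that $(1/d_K)^*\le\max\{1/R,\ C\lambda^{-1}Tg\}$ in $(0,1)$. By \eqref{boyd}, $1/d_K\in X_\loc(\rn)$.

\smallskip\noindent\emph{Sufficiency.} We first make two reductions. Let $K$ be one of the sets $K_j$, and let $g=(1/d_K)^*$. Since $1/d_K\le1$ outside a compact set, $\|g\|_X<\infty$. In particular $|K|=0$, and $G$ is finite by \eqref{boyd}. With $s_t=|\{d_K<t\}|$, we have $s_t^\theta/t\le\theta G(s_t)\to0$ as $t\to0^+$. So $s_t=o(t^{n-1})$, and $K$ is covered by $o(1/t)$ balls of radius $2t$. Therefore $\mathcal H^1(E)=0$.

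Every projection of $E$ onto a line is thus a null set, and almost every translate of $E$ misses a given hyperplane. After translating $E$ and $\Omega$, we may assume that $E$ is generic.

We may also assume that the sets $K_j$ are pairwise disjoint. Indeed, write $\rn\setminus\bigcup_{i<j}K_i$ as a union of non-overlapping dyadic cubes, and replace $K_j$ with its nonempty intersections with these cubes. They are disjoint because $E$ is generic, and they inherit \eqref{dK}.

Set $V_j=\rn\setminus(K_1\cup\dots\cup K_j)$. We construct functions $u_j$ that are locally Lipschitz in $V_j$, have property (P) there, and are affine and non-constant near each generic point of $V_j$. We also produce numbers $\delta_j>0$ with $J_{u_j}\ge\delta_j$ on $K_j$. Start with $u_0(x)=x_n$ in $V_0=\rn$. Given $u_{j-1}$, let
\[
\varepsilon_j=2^{-j}\min\big\{1,\ \|(1/d_{K_j})^*\|_X^{-1},\ \delta_1/4,\dots,\delta_{j-1}/4\big\}.
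\]
The set $K_j$ is a generic compact subset of $V_{j-1}$. So there is a dyadic generation such that each of its finitely many cubes $Q$ meeting $K_j$ lies in $V_{j-1}$, and $u_{j-1}$ agrees on $Q$ with a non-constant affine function $\ell$ satisfying $\osc_Q\ell\le\varepsilon_j$. In each such $Q$, replace $\ell$ with the function $U$ that Lemma \ref{lem:cube} provides for $K=K_j\cap Q$. The resulting function $u_j$ is locally Lipschitz in $V_j$, and is affine and non-constant near the generic points of $V_j$. The number $\delta_j$ exists by (c), and
\begin{equation}\label{step}
|u_j-u_{j-1}|\le\varepsilon_j,\qquad|\nabla u_j|\le|\nabla u_{j-1}|+C\varepsilon_j/d_{K_j}\qquad\hbox{a.e.}
\end{equation}

We check that each single replacement preserves (P). Fix a corner of $Q$ where $\ell$ is largest. A point of $\partial Q$ can be moved to this corner by changing one coordinate at a time, leaving for last a coordinate that is already extreme. The path stays in $\partial Q$, and $\ell$ does not decrease along it. Hence any $a,b\in\partial Q$ are joined by a path in $\partial Q$ on which $\ell\ge\min\{\ell(a),\ell(b)\}$.

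For a starting point outside $\inte Q$, take the old path to infinity on which the function is at least its initial value. If it meets $Q$, replace the portion between its first and last points in $Q$ with a path in $\partial Q$ as above. For a starting point in $\inte Q$, first reach $\partial Q$ by (d). The other half of (P) is symmetric. This completes the induction.

By \eqref{step},
\[
|\nabla u_j|\le\rho:=1+C\sum_i\varepsilon_i/d_{K_i}\in X_\loc(\rn)\subset L^1_\loc(\rn).
\]
Each $u_j$ is therefore weakly monotone, by Lemma \ref{lem:paths}. The sequence $u_j$ converges uniformly in $\rn\setminus E$ to a function $u$; if there are finitely many $K_j$, we let $u$ be its last term. The gradients are weakly compact in $L^1_\loc$. Hence $u\in W^{1,1}_\loc(\rn)$ and $|\nabla u|\le\rho$, so $u\in W^1_\loc X(\rn)$.

Set $e_j=\|u-u_j\|_{L^\infty}$. Then $e_j\to0$, $e_j\le\delta_j/4$, and $|J_u-J_{u_j}|\le2e_j$. Thus $J_u\ge\delta_j/2$ on $K_j$. Outside $E$ every $J_{u_j}$ vanishes, and so does $J_u$. Therefore $D_u=E$.

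Finally, let $\Omega'$, $m$, $M$ satisfy the hypothesis of \eqref{wm} for $u$. Then $(u-M)_+$ and $(m-u)_+$ belong to $W^{1,1}_0(\Omega')$, and
\[
(u_j-M-e_j)_+\le(u-M)_+,\qquad(m-e_j-u_j)_+\le(m-u)_+ .
\]
A nonnegative function in $W^{1,1}(\Omega')$ that is dominated by a function in $W^{1,1}_0(\Omega')$ belongs to the latter space. The weak monotonicity of $u_j$ now gives $m-e_j\le u_j\le M+e_j$ a.e.\ in $\Omega'$. Letting $j\to\infty$, we conclude that $u$ is weakly monotone.
\end{proof}

\section{Examples}\label{examples}

\subsection{Lorentz--Zygmund and Lebesgue spaces}

\begin{example}
Let $1\le q\le\infty$ and $\alpha\in\mathbb R$. Let $X$ be the Lorentz--Zygmund space whose norm is equivalent to
\[
\big\|s^{\frac1n-\frac1q}\log^\alpha(e/s)\,f^*(s)\big\|_{L^q(0,1)} .
\]
Its Boyd indices equal $1/n<\theta$, so Corollary \ref{cor:X} applies. All weakly monotone functions in $W^1_\loc X(\Omega)$ are continuous exactly in the following two cases, with optimal modulus
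\[
\begin{cases}
\big(\log\frac1r\big)^{-\alpha-\frac1q}&\hbox{if }\alpha>-\frac1q,\\[3pt]
\big(\log\log\frac1r\big)^{-\frac1q}&\hbox{if }\alpha=-\frac1q\hbox{ and }q<\infty .
\end{cases}
\]
For $q=n$ these are the moduli found in \cite{IM,CC}. For the Lorentz space $L^{n,q}$ with $q<\infty$, the optimal modulus is $(\log\frac1r)^{-1/q}$. If $q<n$, it cannot be deduced by embedding $L^{n,q}$ into an Orlicz space. Indeed, testing on characteristic functions shows that every Orlicz space containing $L^{n,q}$ contains $L^n$, for which the optimal modulus is only $(\log\frac1r)^{-1/n}$.
\end{example}

\begin{example}\label{ex:sets}
Let $X=L^p$ with $n-1<p<n$. If $d_K^{-p}$ is locally integrable, then $|\{d_K<t\}|=o(t^p)$, so the upper Minkowski dimension of $K$ is at most $n-p$. Conversely, $d_K^{-p}$ is locally integrable if that dimension is less than $n-p$. Recall that packing dimension is the countably stable modification of upper Minkowski dimension \cite{Tr}. Theorem \ref{thm:D} therefore has two consequences:

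(i) the discontinuity set of a weakly monotone function in $W^{1,p}_\loc(\Omega)$ has packing dimension at most $n-p$;

(ii) every $\sigma$-compact subset of $\Omega$ of packing dimension less than $n-p$ is the discontinuity set of such a function.

\noindent There are compact sets of Hausdorff dimension $0$ and packing dimension $n$. They have $p$-capacity zero, yet by (i) they are not contained in any of these discontinuity sets.
\end{example}

\subsection{The divergence condition alone is not sufficient}

We conclude by showing that, for $n\ge3$, assumption \eqref{incr} cannot be dropped from the result of \cite{KKMOZ}, nor relaxed to $\varepsilon=0$. Since \eqref{div} means that $s^{-1/n}\notin L^A$, the example also shows that \eqref{boyd} cannot be dropped from Corollary \ref{cor:X} or from Theorem \ref{thm:D} in these dimensions.

\begin{proposition}\label{prop:gap}
Let $n\ge3$. There is a Young function $A$ satisfying \eqref{div} such that $A(t)/t^{n-1}$ is non-decreasing, $A(t)/t^p\to\infty$ as $t\to\infty$ for every $p<n$, and $W^{1,A}_\loc(\Omega)$ contains a bounded discontinuous weakly monotone function.
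\end{proposition}

\begin{proof}
Let $\tau_j=e^{j^3}$ for $j\ge0$. Set $b=0$ on $[0,1)$ and $b=\tau_j$ on $[\tau_j,\tau_{j+1})$, and define
\[
A(t)=\int_0^tz^{n-2}b(z)\,dz=t^{n-1}\int_0^1z^{n-2}b(tz)\,dz .
\]
Then $A$ is a Young function, $A(t)/t^{n-1}$ is non-decreasing, and
\[
(t/2)^{n-1}b(t/2)\le A(t)\le t^{n-1}b(t).
\]
Since $\log b(t)/\log t\to1$, the function $A$ grows faster than $t^p$ for each $p<n$. Also, $A\ge\tau_j^n$ on $[2\tau_j,3\tau_j]$. For $j\ge1$ these intervals are disjoint, and each contributes at least $3^{-n-1}$ to the integral in \eqref{div}. So \eqref{div} holds.

By Theorem \ref{thm:A} and Lemma \ref{lem:dual}, it remains to show that $\int^\infty\Lambda(y)y^{-n-1}dy<\infty$. For $L\ge1$, the function $h(s)=\frac yL\min\{e^{\theta L},s^{-\theta}\}$ is admissible in \eqref{Lambda}. It satisfies $h\le ye^L$ and, as $n\ge3$,
\[
\int_0^1h^{n-1}ds=(y/L)^{n-1}(1+L)\le2y^{n-1}/L .
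\]
Hence $\Lambda(y)\le2y^{n-1}b(ye^L)/L$. For $j\ge1$ let $y_j=\tau_{j+1}e^{-j^2}\in(\tau_j,\tau_{j+1})$. On $[\tau_j,y_j)$ we use the last estimate with $L=j^2$. On $[y_j,\tau_{j+1})$ we use $\Lambda(y)\le A(y)\le\tau_jy^{n-1}$. This gives
\[
\int_{\tau_j}^{\tau_{j+1}}\frac{\Lambda(y)}{y^{n+1}}\,dy\le\frac{2\tau_j}{j^2}\int_{\tau_j}^\infty\frac{dy}{y^2}+\tau_j\int_{y_j}^\infty\frac{dy}{y^2}\le\frac2{j^2}+e^{-2j^2},
\]
and the right-hand side is summable.
\end{proof}

\end{document}
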